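\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mfd}{\mathbf{M}}
\newcommand{\tM}{\widetilde{\mathbf{M}}}
\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\IG}{\mathsf{IG}}
\newcommand{\pIG}{\mathsf{pIG}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\HGC}{\mathbf{HGC}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{g}}
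\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ur}{\underline{r}}
\newcommand{\uo}{\underline{1}}
\newcommand{\id}{\mathit{id}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Graph models for configuration spaces of arbitrary manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Willwacher showed that a Hopf comodule of configuration space type over the cohomology of the little disks operad has a graph model, provided that its cohomology in arity one is connected and finite dimensional. We remove these hypotheses, extend the theorem to arbitrary families of little disks operads, and compute the derived mapping spaces between the resulting comodules. As an application we obtain rational graph models for the configuration spaces of every topological manifold of dimension at least two, and for the orbit configuration spaces of its principal coverings.
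\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
For an $n$-dimensional manifold $\Mfd$ we denote by
\[
\Conf_r(\Mfd)=\{(x_1,\dots,x_r)\in\Mfd^r\mid x_i\neq x_j\text{ for }i\neq j\}
\]
the configuration space of $r$ numbered points. A parallelization of $\Mfd$ makes these spaces, suitably compactified, into a right module over the little disks operad $E_n$. Rationally such a module is described by a Hopf comodule $\sM$ over the cooperad $\e_n^c=H(E_n)$. Willwacher \cite{W} isolated the property that makes $\sM$ computable: its derived coinduction to the commutative cooperad is $\sM(1)^{\otimes r}$ in arity $r$. He calls such comodules \emph{of configuration space type}.

His main theorem \cite[Theorem 1.1]{W} assumes that $n\geq2$ and that $H(\sM(1))=\Q1\oplus V$ is connected and finite dimensional. It says that $\sM$ is then quasi-isomorphic to a comodule $\Graphs^Z_{V,n}$ of graphs decorated by $V$, twisted by a Maurer--Cartan element $Z$ of a hairy graph complex. The restrictions in this statement lead to three problems.
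\begin{itemize}
\item Problem 1: Remove the hypotheses on $n$ and on $H(\sM(1))$.
\item Problem 2: Replace $\e_n^c$ by the twisted cooperads that arise when $\Mfd$ is not parallelizable, orientable or smooth.
\item Problem 3: Treat infinite coverings and manifolds of infinite type, for which the K\"unneth formula behind the definition fails.
\end{itemize}

We solve all three in this paper. Let us first recall what is known. Graph models go back to Kontsevich \cite{Ko}, see also \cite{LV}. Over the reals, configuration space integrals give such models for closed oriented smooth manifolds, by work of Campos--Willwacher \cite{CW} and Idrissi \cite{I}. These were extended to compact manifolds with boundary in \cite{CILW} and to framed configurations in \cite{CDIW}. Equivariant models of $E_n$ itself appear in \cite{KW,BCH}. Building on \cite{W}, Abramyan \cite{A1,A2} described the mapping spaces between the comodules $\Graphs^Z_{V,n}$ and their composition. Naef and Willwacher \cite{NW} identified the homotopy theory of $\e_n^c$-comodules with that of lax involutive Frobenius algebras. The last three papers concern the untwisted cooperad and parallelized manifolds.

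Our setting is as follows. Let $B$ be a dg commutative algebra. A Maurer--Cartan element of Kontsevich's graph complex with coefficients in $B$ twists $B\otimes\Graphs_n$ to a Hopf cooperad $\sC$ over $B$. We also let a finite group $\pi$ act, in order to accommodate non-orientable manifolds. By a theorem of Fresse and Willwacher, every family of $E_n$-operads with $n\geq2$ is modeled by some such $\sC$ (Proposition \ref{prop:family}). The family over $BO(n)$ corresponds to the framed little disks operad.

We allow comodules over $\sC$ that are coassociative only up to coherent homotopy, and call them Segal comodules. Our graphs carry a principal $\pi$-bundle, and their vertices are labeled by a $B$-algebra $R$. The hairs of $Z$ are labeled by a subcomplex $W\subset R$ containing $1$. The main result is the following.

\begin{thm}[see Corollary \ref{cor:graphs type} and Theorem \ref{thm:main}]\label{thm:intro main}
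Let $n\geq1$. A Segal $\sC$-comodule $X$ is of configuration space type if and only if there are labels $(R,W)$, a Maurer--Cartan element $Z$ and a quasi-isomorphism
\[
\Graphs^Z_{R,W}\to\hat X
\]
to a fibrant resolution of $X$. One may take for $R$ any $B$-algebra with an equivariant morphism to the arity one part of $\hat X$ that restricts to a quasi-isomorphism on $W$.
\end{thm}

There is no finiteness, connectivity or boundedness assumption here. The untwisted case answers Problem 1.

\begin{cor}\label{cor:intro untwisted}
Let $n\geq1$ and let $\sM$ be a $\Z$-graded $\Lambda$ Hopf $\e_n^c$-comodule of configuration space type with $H(\sM(1))\neq0$. For any graded splitting $H(\sM(1))=\Q1\oplus V$ there are a Maurer--Cartan element $Z$ and quasi-isomorphisms of $\Lambda$ Hopf $\e_n^c$-comodules
\[
\Graphs^Z_{V,n}\to\hat\sM\leftarrow\sM.
\]
For $n=1$, where $\e_1^c$ is the coassociative cooperad, edge contraction is replaced by the differential of Example \ref{ex:one}.
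\end{cor}

Morphisms are graphical as well. In section \ref{sec:maps} we define a simplicial category $\mathcal G$ of graph comodules. Its morphisms remove subgraphs and replace them by labels. The next result says that $\mathcal G$ models the whole homotopy theory of comodules of configuration space type. For $\e_n^c$ and finite dimensional, positively graded $V$ it is due to Abramyan \cite{A2}.

\begin{thm}\label{thm:intro maps}
Every Segal $\sC$-comodule of configuration space type is quasi-isomorphic to an object of $\mathcal G$. For any two objects $\sG,\sG'$ of $\mathcal G$ the natural map
\[
\mathcal G(\sG,\sG')\to\Map^h(\sG,\sG')
\]
is a weak equivalence.
\end{thm}

For an $n$-manifold the twist turns out to reduce to the Euler class. Let $\tM\to\Mfd$ be a principal covering with countable group $\pi$. Suppose that $\tM$ is oriented and that $\pi$ acts on the orientation through a character. Examples are the orientation covering of any manifold and the universal covering of a connected one. Let $\Conf^\pi_r(\tM)\subset\tM^r$ be the preimage of $\Conf_r(\Mfd)$.

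\begin{thm}\label{thm:intro mfd}
Let $\Mfd$ be any topological manifold of dimension $n\geq2$ and let $\tM$ be as above. Then there is a graph comodule $\Graphs^Z_{R,W}$ whose arity $r$ part is a rational model for $\Conf^\pi_r(\tM)$. It is compatible up to coherent homotopy with deck transformations and with permuting, forgetting and colliding points. Its differential is the sum of the differential of the labels, edge contraction, the replacement of a tadpole by the Euler class, and the action of $Z$.

If $\pi$ is finite and $H(\tM)=\Q1\oplus V$ is finite dimensional, one may take $W=H(\tM)$ and $R=\Sym(V)$. In general $W$ is a simplicial cochain complex of $\tM$, and tensor products are completed as in section \ref{sec:infinite}.
\end{thm}

For finite $\pi$ the $\pi^r$-invariants model $\Conf_r(\Mfd)$. If $\Mfd$ is oriented, with finite dimensional cohomology and vanishing rational Euler class, then the unmodified algebras $\Graphs^Z_{V,n}(r)$ of \cite{W} are models, whether or not $\Mfd$ is parallelizable. As in \cite{W}, we prove that $Z$ exists and do not compute it. We prove Theorem \ref{thm:intro maps} only for finite $\pi$.

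The strategy, an obstruction argument along the number of edges, is that of \cite{W}. We run it at the chain level, in the manner of Kadeishvili \cite{Ka}. Three further ingredients make it work in general: a calculus that combines the removal of subgraphs with twisted contractions, a criterion for being of configuration space type that adds one point at a time, and a ground category in which the K\"unneth formula holds for all manifolds.

\section{Notation and conventions}
\subsection{General conventions}
Complexes are $\Z$-graded cochain complexes of $\Q$-vector spaces, and an \emph{algebra} is a unital dg commutative algebra. We write $\partial$ for the differential on a complex of linear maps. Signs follow the Koszul rule and are mostly not displayed. The polynomial forms on a simplicial set $K$ are denoted by $\Omega(K)$, and $\Omega_p=\Omega(\Delta^p)$. Manifolds are nonempty, second countable and without boundary.

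\subsection{Free $\pi$-sets}
We fix $n\geq1$, a group $\pi$ with a character $w:\pi\to\{\pm1\}$, and a nonzero algebra $B$ with a $\pi$-action. The group $\pi$ is finite until section \ref{sec:infinite}. On a first reading one may take $\pi=1$.

Let $\sF$ be a skeleton of the category of free $\pi$-sets with finitely many orbits, and let $\ur$ be its object with $r$ orbits. We put $S_+=S\sqcup\pi$ and write $*$ for the unit element of the new orbit. For $s\in S$ let $c_s:S_+\to S$ be the retraction with $c_s(*)=s$.

For a complex $Y$ with a $\pi$-action and a free orbit $o$ we put $Y_o=\Map_\pi(o,Y)$. Any point of $o$ identifies $Y_o$ with $Y$. We set $Y^{\otimes S}=\bigotimes_{o\in S/\pi}Y_o$. If $R$ is an algebra, then $S\mapsto R^{\otimes S}$ is a functor from $\sF$ to algebras. This construction is left adjoint to evaluation at $\uo$.

\subsection{Homotopy theory of diagrams}\label{sec:model}
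Diagrams of complexes over a small category carry the injective model structure \cite{HKRS}. Its cofibrations are the monomorphisms and its weak equivalences are the objectwise quasi-isomorphisms. Fibrations are split surjective as maps of graded diagrams. If $X$ is fibrant, then $\Hom(-,X)$ is exact on graded diagrams and preserves quasi-isomorphisms.

This structure transfers to diagrams of algebras. Indeed, let $i$ be an acyclic cofibration. A pushout $A\to A'$ of $\Sym(i)$ is filtered with subquotients $A\otimes\Sym^j(\operatorname{coker}i)$, which are acyclic for $j\geq1$. We write $X\to\hat X$ for a fibrant resolution. The same statements hold for modules over the PROP of the unital Hopf operad $\e_n$, with the objectwise tensor product.

A \emph{simplicial resolution} is a Reedy fibrant simplicial object $X_\bullet$ whose structure maps are weak equivalences. For cofibrant $Y$ the simplicial set $\Mor(Y,X_\bullet)$ computes $\Map^h(Y,X_0)$. It is invariant under levelwise weak equivalences of resolutions, and cofibrations in $Y$ induce Kan fibrations \cite[Chapters 16 and 17]{Hi}.

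\section{Graphical cooperads and comodules}
\subsection{Labeled graphs}
A \emph{graph} is a finite one-dimensional CW complex with a principal $\pi$-bundle. Tadpoles and multiple edges are allowed. The sections of the bundle over a cell $c$ form a free orbit, so that $Y_c$ is defined. In an \emph{$S$-graph} some vertices are called external, and the union of the fibers over them is identified with $S$. The other vertices are internal. A \emph{vacuum component} is a component without external vertices. Graphs with a vacuum component are always set to zero.

A \emph{label datum} $(R,W)$ consists of a $\pi$-equivariant $B$-algebra $R\neq0$ and a $\pi$-stable subcomplex $W\subset R$ containing $1$. Let $\mathfrak v$ and $\mathfrak e$ be copies of the representation $w$ in degrees $-n$ and $n-1$. Reversing an edge acts on $\mathfrak e$ by $(-1)^n$. We put
\[
\langle\Gamma\rangle=\bigotimes_{\text{vertices }v}R_v\otimes\bigotimes_{\text{internal }v}\mathfrak v_v\otimes\bigotimes_{\text{edges }c}\mathfrak e_c,
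\qquad
\widetilde\sG(S)=\bigoplus_\Gamma\langle\Gamma\rangle_{\Aut(\Gamma)},
\]
where the sum runs over the isomorphism classes of $S$-graphs. Gluing at the external vertices makes $\widetilde\sG(S)$ a graded commutative algebra over $R^{\otimes S}$. We denote by $d_R$ the differential of the labels. For $s,s'\in S$ let $\omega_{ss'}$ be the single edge whose parallel transport takes $s$ to $s'$.

A graph is \emph{internally connected} if the complement of its external vertices is connected and nonempty, and all external labels are $1$. It is \emph{hairy} if in addition all external vertices are univalent. The half-edges at these vertices are its hairs.

\subsection{Contraction of subgraphs}
A \emph{block} is a connected graph with trivial bundle and at least one edge which, as a space, stays connected when any one vertex is removed. The single edge and the single tadpole are blocks. For a connected graph $\beta$ with trivial bundle put
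\[
\mathfrak o(\beta)=\mathfrak v^{-1}\otimes\bigotimes_{\text{vertices}}\mathfrak v\otimes\bigotimes_{\text{edges}}\mathfrak e.
\]
These are the lines that disappear when $\beta$ is contracted to a vertex.

Let $m$ be a family of degree one maps $\mathfrak o(\beta)\to B$ which are $\pi$-equivariant and invariant under isomorphisms of graphs. We assume that $m$ vanishes unless $\beta$ is a block, and that it takes the value $1$ on the single edge. Define
\[
K\Gamma=\sum_\beta m(\beta)\cdot\Gamma/\beta .
\]
Here $\beta$ runs over the connected closed subgraphs with trivializable bundle and at most one external vertex. The new vertex is labeled by $m(\beta)$ times the product of the labels of $\beta$. A block lies in a single internally connected factor of $\Gamma$, so $K$ is a derivation. Let $K^{int}$ be the part of $K$ in which $\beta$ has no external vertex.

We call $m$ a \emph{twisting datum} if
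\begin{equation}\label{equ:m}
d_B\circ m+m\circ K=0
\end{equation}
on all connected graphs without labels. The simplest one, $m_0$, is supported on the single edge. Let $\GC^2_n$ be Kontsevich's graph Lie algebra of blocks of positive loop order \cite{W1,FW}. By the definition of its differential and bracket, \eqref{equ:m} says that $m-m_0$ is an invariant Maurer--Cartan element of $B\mathbin{\hat\otimes}\GC_n^2$.

We fix a twisting datum from now on. Then
\begin{equation}\label{equ:K2}
(d_R+K)^2=0 .
\end{equation}
Indeed, the contractions of two disjoint blocks cancel in pairs. The other terms can be grouped by the connected subgraph that is contracted in total, and each group vanishes by \eqref{equ:m}.

For a finite set $I$ let $\widetilde\sC(I)$ be the tensor product of $B$ with the space of graphs with external vertices $I$, without labels and without bundle. The group $\pi$ acts on $B$, $\mathfrak v$ and $\mathfrak e$. For $f:S\to T$ in $\sF$ we put $\widetilde\sC(f)=\bigotimes_{o\in T/\pi}\widetilde\sC(f^{-1}(o)/\pi)_o$ and define the coaction
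\begin{equation}\label{equ:coaction}
\Delta_f:\widetilde\sG(S)\to\widetilde\sG(T)\otimes_{B^{\otimes T}}\widetilde\sC(f),\qquad
\Gamma\mapsto\sum_{(\gamma_o)}\Gamma/(\gamma_o)\otimes\bigotimes_o\gamma_o .
\end{equation}
The sum runs over families of disjoint closed subgraphs without vacuum components. The external vertices of $\gamma_o$ must be the orbits in $f^{-1}(o)$, and $f$ must extend to an equivariant map from the bundle over $\gamma_o$ to $o$. Such an extension is unique. In $\Gamma/(\gamma_o)$ the subgraph $\gamma_o$ becomes the external vertex $o$, which carries the product of its labels. An empty $\gamma_o$ gives an isolated vertex.

The same formula defines the cocompositions of $\widetilde\sC$. These maps are multiplicative. They are coassociative, because both composites are sums over nested families of subgraphs.

Let $\mu:\widetilde\sC(1)\to B$ be given by applying $m$ after forgetting which vertex is external. Put $K^{out}=(\mu\otimes\id)\Delta$, where $\Delta:\widetilde\sC(I)\to\widetilde\sC(1)\otimes_B\widetilde\sC(I)$ is the cocomposition.

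\begin{lemma}\label{lem:cooperad}
The operator $d_B+K-K^{out}$ makes $\widetilde\sC$ a dg Hopf cooperad over $B$, and $(\widetilde\sG,d_R+K)$ is a dg Hopf comodule over it.
\end{lemma}
\begin{proof}
Let $\delta$ be $d_B+K^{int}$ on $\widetilde\sC$ and $d_R+K^{int}$ on $\widetilde\sG$. It squares to zero as in \eqref{equ:K2}. It commutes with the coactions, since the vertex created by $K^{int}$ ends up in exactly one tensor factor of \eqref{equ:coaction}.

The difference $K-K^{int}$ is the sum, over the external vertices, of the unary coaction followed by $\mu$. Marking one vertex in \eqref{equ:m} gives
\[
d_B\mu+\mu\delta+(\mu\otimes\mu)\Delta=0 .
\]
So $\mu$ is a Maurer--Cartan element among the unary operations. It is primitive, being supported on internally connected graphs. The two differentials of the lemma are the twists of $\delta$ by this element, and the claim follows from the twisting construction of \cite[section 3.11]{W}.
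\end{proof}

This is the usual action of $\GC_n^2$ on Kontsevich's cooperad \cite{W1,FW}. Cooperads twisted in this way are used in \cite{KW,CDIW}.

\subsection{Removal of subgraphs}
An \emph{open subgraph} $U\subset\Gamma$ is an open union of cells that contains no external vertex. Each component of $U$ is a hairy graph, whose hairs are the half-edges in $U$ with their vertex outside $U$. A \emph{rule} with values in $W'$ is a family of $\Aut(\ur)$-equivariant linear maps from the hairy graphs in $\widetilde\sG(\ur)$ to $W'^{\otimes r}$, for $r\geq1$.

Let $\alpha:(R,W)\to(R',W')$ be a morphism of label data, and let $F$ be a rule of degree zero with values in $W'$. Extend $F$ multiplicatively to disjoint unions, with $F(\emptyset)=1$. Let $Z$ be a rule with values in $W$. We define
\[
\Phi_{\alpha,F}\Gamma=\sum_UF(U)\cdot\alpha(\Gamma\setminus U),
\qquad
D_Z\Gamma=\sum_{U\text{ connected}}Z(U)\cdot(\Gamma\setminus U).
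\]
The label produced at a hair is multiplied onto the vertex to which that hair was attached. With a variable $\epsilon$ of square zero we define $D^{\alpha,F}_\xi$ by
\[
\Phi_{\alpha,F+\epsilon\xi}=\Phi_{\alpha,F}+\epsilon D^{\alpha,F}_\xi .
\]
In particular $D_Z=D_Z^{\id,0}$. For untwisted graphs the operators $D_Z$ come from \cite{W}, and morphisms of the type $\Phi_{\alpha,F}$ come from \cite{A2}.

\begin{lemma}\label{lem:cut}
The following statements hold, also after extension of the ground field to an algebra.
\begin{enumerate}
\item $\Phi_{\alpha,F}$ is multiplicative, $D_Z$ is a derivation, and both commute with the coactions.
\item On a hairy graph $\gamma$, the parts without edges of $\Phi_{\alpha,F}\gamma$ and $D^{\alpha,F}_\xi\gamma$ are $F(\gamma)$ and $\xi(\gamma)$. If $\xi$ vanishes on graphs with fewer edges than $\gamma$, then $D^{\alpha,F}_\xi\gamma=\xi(\gamma)$.
\item $\Phi_{\alpha',F'}\Phi_{\alpha,F}=\Phi_{\alpha'\alpha,F''}$ for some rule $F''$.
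\item Let $Z,Z'$ have degree one, and put $d=d_R+K+D_Z$ and $d'=d_{R'}+K+D_{Z'}$. There are rules $c$ and $\xi$ such that
\[
d^2=D_c,\qquad d'\Phi_{\alpha,F}-\Phi_{\alpha,F}\,d=D^{\alpha,F}_\xi .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An open subgraph of a product is a pair of open subgraphs of the factors. Both composites of $\Phi_{\alpha,F}$ with a coaction are sums over an open subgraph and a family $(\gamma_o)$ disjoint from it. The claim for $D_Z$ is the coefficient of $\epsilon$ in the claim for $\Phi_{\id,\epsilon Z}$.

(2) An open subgraph that contains all edges of $\gamma$ either contains all internal vertices or leaves a vacuum component.

(3) The composite is a sum over pairs $U\subset U''$ of open subgraphs of $\Gamma$. It applies $F$ to $U$ and then $F'$ to $U''\setminus U$. Fix $U''$ such that $\Gamma\setminus U''$ has no vacuum component. The vacuum components of $\Gamma\setminus U$ are then exactly the components of $U''\setminus U$ without hairs. Hence the sum over $U$ is a product over the components of $U''$, and each factor depends only on its component. This defines $F''$. Each hair of $U''$ receives exactly one label, produced either by $F'$ or by $F$ followed by $\alpha'$. So $F''$ has values in $W''$.

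(4) Apply (3) with one factor equal to $\id+\epsilon D_Z$ or $\id+\epsilon D_{Z'}$. It follows that $\Phi_{\alpha,F}D_Z$ and $D_{Z'}\Phi_{\alpha,F}$ are of the form $D_\xi^{\alpha,F}$. Applying (3) to the group commutator of two such factors, with independent variables, shows that the operators $D_Z$ are closed under commutators.

Next, $d_{R'}\Phi_{\alpha,F}-\Phi_{\alpha,F}d_R=D^{\alpha,F}_{\partial F}$. In $\Phi_{\alpha,F}K\Gamma$, the terms in which the new vertex lies outside $U$ add up to $K\Phi_{\alpha,F}\Gamma$. In the other terms the preimage of $U$ is an open subgraph of $\Gamma$, and the block lies in one of its components. Therefore
\[
\Phi_{\alpha,F}K-K\Phi_{\alpha,F}=D^{\alpha,F}_{F\circ K^{int}} .
\]
This proves the second formula. Taking $\alpha=\id$ and $F=\epsilon Z$ shows that $[d_R+K,D_Z]$ is again given by a rule. Together with \eqref{equ:K2} this proves the first.
\end{proof}

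The operator $K^{out}$ has the same form as $D_Z$. Since $\mu$ is supported on blocks, it removes a connected open subgraph $U$ and multiplies by the value of $m$ on the one-point compactification of $U$.

\subsection{Degenerate graphs and Maurer--Cartan elements}
We treat two versions at once. In the \emph{bivalent version} an internal vertex is \emph{degenerate} if it is univalent with label in $W$. In the \emph{trivalent version} a bivalent internal vertex with label $1$ is degenerate as well. The trivalent version is used only if $m$ vanishes on all blocks with a bivalent vertex, except possibly the tadpole.

Let $\sG=\Graphs_{R,W}$ and $\sC$ be the quotients of $\widetilde\sG$ and $\widetilde\sC$ by the graphs with a degenerate vertex. For $\widetilde\sC$ all labels count as $1$. Products and coactions descend to these quotients.

The \emph{pin} $p(a)$ is the hairy graph with one edge and one internal vertex, labeled by $a$. A rule $Z$ of degree one is \emph{normalized} if $Z(p(a))=-Kp(a)$ for $a\in W$, and $Z$ vanishes on all other degenerate hairy graphs. Normalized rules exist, since $W$ is an equivariant graded summand of $R$.

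\begin{lemma}\label{lem:degenerate}
If $F$ vanishes on degenerate graphs, then $\Phi_{\alpha,F}$ descends to the quotients. If $Z$ is normalized, then $d=d_R+K+D_Z$ descends to $\sG$. The differential of $\widetilde\sC$ descends to $\sC$.
\end{lemma}
\begin{proof}
Fix a degenerate vertex $u$ and an open subgraph $U$. Suppose that $u\notin U$. After removal of $U$, the vertex $u$ is untouched, or isolated, or univalent with a label produced at one hair. So the term is degenerate or zero. If $u\in U$, the rule vanishes, unless it is $Z$ and $U$ is the pin at $u$.

The differential $d_R$ and the contractions of blocks not containing $u$ leave $u$ degenerate. If $u$ is univalent, the only block containing it is its edge. This contraction cancels the removal of the pin. If $u$ is bivalent, the only contributing blocks that contain it are its two edges. Their contractions differ by the sign $(-1)^{n-1}$ for exchanging two edges and the sign $(-1)^n$ for reversing one, so they cancel.

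The same proof applies to $\widetilde\sC$, since the rule defining $-K^{out}$ is normalized.
\end{proof}

\begin{defn}
A \emph{Maurer--Cartan element} is a normalized rule $Z$ such that $d^2=0$ on $\sG$. We write $\sG^Z=\Graphs^Z_{R,W}$ for the resulting dg Hopf $\sC$-comodule.
\end{defn}

Let $\IG^k(S)\subset\sG(S)$ be spanned by the internally connected graphs with $k$ edges, and let $\pIG^k(r)\subset\IG^k(\ur)$ be spanned by the hairy ones. Splitting a graph at its external vertices gives
\begin{equation}\label{equ:free}
\sG(S)=R^{\otimes S}\otimes\Sym\Big(\bigoplus_{k\geq1}\IG^k(S)\Big),\qquad
\IG^k(S)=\bigoplus_{r=1}^{2k}\Q\sF(\ur,S)\otimes_{\Aut(\ur)}\pIG^k(r).
\end{equation}
For a sequence $Y$ of complexes $Y_r$ with $\Aut(\ur)$-action we put
\[
\fh^k(Y)=\prod_r\Hom_{\Aut(\ur)}(\pIG^k(r),Y_r),
\]
with the differential $\partial$ induced by $d_R$ and that of $Y$. The functor $\fh^k$ is exact and preserves quasi-isomorphisms, because the groups are finite.

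The rules that vanish on degenerate graphs form the hairy graph complex $\HGC=\prod_k\fh^k(W^{\otimes\bullet})$. Normalized rules are an affine space over its degree one part. By Lemmas \ref{lem:cut} and \ref{lem:degenerate} the rule $c$ lies in $\HGC$. After a choice of origin, $c=0$ is the Maurer--Cartan equation of a curved Lie algebra.

\subsection{Adding a point}
The following proposition is the only computation of graph cohomology that we need. Its proof refines an argument of \cite{Ko,LV}, which is also used in \cite{CW,W}.

\begin{prop}\label{prop:add}
Let $Z$ be a Maurer--Cartan element. The inclusions of subcomplexes
\[
\sG^Z(S)\otimes W\oplus\bigoplus_{s\in S}\sG^Z(S)\,\omega_{s*}\subset\sG^Z(S_+),
\qquad
\sC(I)\oplus\bigoplus_{i\in I}\sC(I)\,\omega_{i*}\subset\sC(I\sqcup\{*\})
\]
are quasi-isomorphisms.
\end{prop}
\begin{proof}
The first subspace is a subcomplex, because $d\omega_{s*}$ is given by the value of $Z$ on the single edge, which lies in $W\otimes W$. We show that the quotient $Q$ is acyclic.

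Choose a $\pi$-stable graded complement $\bar R$ of $\Q1$ in $R$. We may then assume that each label is $1$ or lies in $\bar R$. If the vertex $*$ is univalent with label $1$, the \emph{tail} is the longest path from $*$ whose inner vertices are internal, bivalent and labeled by $1$. Otherwise the tail is the trivial path at $*$. Filter $Q$ by the number of edges outside the tail. This ascending filtration is exhaustive and bounded below. We inspect the three parts of the differential.
\begin{itemize}
\item The differential $d_R$ preserves the tail or makes it longer.
\item Every edge of the tail disconnects its component. Hence a block is a single edge of the tail or contains no such edge. The contraction preserves the filtration degree in the first case and lowers it in the second.
\item Removing an open subgraph that contains no edge of the tail lowers the filtration degree. If it does contain one, consider the first such edge. Its initial vertex receives a label in $W$. That vertex becomes degenerate, or it is $*$ and becomes isolated. In both cases the term vanishes in $Q$.
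\end{itemize}
So the associated graded differential consists of $d_R$ on the graph outside the tail and the contractions of the $l$ edges of the tail. These $l$ terms agree up to alternating signs, as in Lemma \ref{lem:degenerate}. Their sum identifies length $l$ with length $l-1$ for odd $l$, and vanishes for even $l$.

If the tail is trivial, the label of $*$ lies in $R/W$, in $R/\Q1$ or in $R$, according to whether $*$ has valence $0$, $1$ or at least $2$. An internal endpoint of a nontrivial tail has the same possible labels, with valence one higher. These graphs therefore form families indexed by $l\geq0$ in the bivalent version and by $l\in\{0,1\}$ in the trivalent version. Tails with an external endpoint occur in $Q$ only in the bivalent version, for $l\geq2$. In each family the lengths cancel in pairs $(2j,2j+1)$. Hence $Q$ is acyclic.

For $\sC$ omit the labels and use $-K^{out}$ in place of $D_Z$.
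\end{proof}

In particular $W\to\sG^Z(\uo)$ is a quasi-isomorphism. The $B$-module $\sC(I)$ is semifree, by the filtration by edges. By induction it is homotopy equivalent to a finitely generated semifree module. Moreover $\sC(1)\simeq\sC(\emptyset)=B$, and the two versions of $\sC$ are quasi-isomorphic when both are defined.

\subsection{Examples}
\begin{ex}\label{ex:untwisted}
Let $\pi=1$, $B=\Q$ and $m=m_0$, and use the trivalent version. Then $\sC$ is Kontsevich's cooperad $\Graphs_n$. For $n\geq2$ it maps quasi-isomorphically to $\e_n^c$ \cite{Ko,LV}. For $R=\Sym(V)$ and $W=\Q1\oplus V$ we obtain $\Graphs_{V,n}$. The projection $R\to W$ defines a normalized rule supported on pins, which is the element $M_2$ of \cite[section 8.4]{W}. With this origin, our Maurer--Cartan elements are those of \cite[Theorem 10.1]{W}.
\end{ex}

\begin{ex}\label{ex:euler}
Let $n$ be even and let $e\in B$ be a cocycle of degree $n$ on which $\pi$ acts through $w$. Let $m_e$ be $m_0$ plus the map that sends the tadpole to $\pm e$. We choose the sign so that $d\omega_{12}=e$ in $\sC(2)$. Equation \eqref{equ:m} has to be checked only on graphs with two edges, where its terms cancel in pairs. The trivalent version is available. For odd $n$ we put $e=0$ and $m_e=m_0$.
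\end{ex}

\begin{ex}\label{ex:one}
Let $n=1$, $\pi=1$ and $B=\Q$. For odd $k$ let $m$ take the value $2^{1-k}$ on the graph with two vertices and $k$ parallel, equally oriented edges. Let $m$ vanish otherwise. This is the Moyal element used in \cite{KWZ}. Equation \eqref{equ:m} is nontrivial only on graphs with three vertices and exactly two odd edge multiplicities, and there its two terms cancel.

View $\e_1^c(I)$ as the locally constant functions on $\Conf_I(\R)$. Define $\sC\to\e_1^c$ by $\omega_{ij}\mapsto\frac12\operatorname{sgn}(x_j-x_i)$ and by zero on graphs with internal vertices. This respects products and cocompositions. Compatibility with the differential needs to be checked only on graphs with one internal vertex. Such a graph defines a step function of the position of that vertex. The terms of $K$ give its jumps, and $K^{out}$ gives the difference of its values at $\pm\infty$, so they cancel. Finally $\e_1^c(I\sqcup\{*\})$ is free over $\e_1^c(I)$ on $1$ and the $\omega_{i*}$. So the map is a quasi-isomorphism by Proposition \ref{prop:add}.
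\end{ex}

\section{Comodules of configuration space type}
\subsection{Segal comodules}
Let $\sT$ be the category of simplices of the nerve of $\sF$. Its objects are chains
\[
\sigma=(S_0\xrightarrow{f_1}\cdots\xrightarrow{f_k}S_k),
\]
and a morphism $\tau\to\sigma$ is a monotone map $\theta$ with $\tau=\sigma\circ\theta$. Taking the last set defines a functor $\ell:\sT\to\sF$.

A Hopf $\sC$-comodule $\sM$ consists of $B^{\otimes S}$-algebras $\sM(S)$, with $\sM(\emptyset)=\Q$, and of counital coassociative coactions as in \eqref{equ:coaction}. Its \emph{nerve} is the $\sT$-diagram of algebras
\[
N\sM_\sigma=\sM(S_k)\otimes_{B^{\otimes S_k}}\sC(f_k)\otimes_{B^{\otimes S_{k-1}}}\cdots\otimes_{B^{\otimes S_1}}\sC(f_1).
\]
Its structure maps are given by coactions, cocompositions, units and counits. We write $N\sC$ for the nerve of the initial comodule $S\mapsto B^{\otimes S}$.

\begin{defn}
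A \emph{Segal $\sC$-comodule} is a $\sT$-diagram of algebras $X$ under $N\sC$ such that the maps
\[
\Q\to X_{(\emptyset)}\qquad\text{and}\qquad X_{(\ell\sigma)}\otimes_{B^{\otimes\ell\sigma}}N\sC_\sigma\to X_\sigma
\]
are quasi-isomorphisms.
\end{defn}

This is an algebraic counterpart of the configuration categories of Boavida de Brito and Weiss \cite{BW}. We regard a comodule as a Segal comodule through its nerve.

Put $t_r(\sigma)=\Q\sF(\ur,\ell\sigma)$ and $P_rX=\Hom_\sT(t_r,X)$. This is the value at $\ur$ of the right Kan extension along $\ell$. In particular $P_1X$ is an equivariant $B$-algebra, which we call the arity one part of $X$. An element $a\in P_1X$ gives elements $a_x\in X_\sigma$ for all $x\in\ell\sigma$.

\begin{defn}\label{def:type}
A Segal comodule $X$ is \emph{of configuration space type} if the product $(P_1\hat X)^{\otimes r}\to P_r\hat X$ is a quasi-isomorphism for all $r$.
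\end{defn}

\subsection{An equivalent condition}
Let $X$ be a Segal comodule and let $W\to P_1X$ be an equivariant chain map. For each $S$ we have a commutative square
\begin{equation}\label{equ:square}
\begin{tikzcd}
X_{(S)}\otimes W\ar{r}\ar{d}&X_{(S\to S_+)}\ar{d}\\
\prod_{s\in S}X_{(S=S)}\ar{r}&\prod_{s\in S}X_{(S\to S_+\xrightarrow{c_s}S)} .
\end{tikzcd}
\end{equation}
Here $X_{(S)}$ is included through the first set of each chain. The upper map sends $x\otimes a$ to $xa_*$, and the left map sends it to $(xa_s)_s$. Similarly, for $f:S\to T$ and $t\in T$ we have a square
\begin{equation}\label{equ:local}
\begin{tikzcd}
N\sC_{(S\to T)}\ar{r}\ar{d}&N\sC_{(S\to S_+\to T)}\ar{d}\\
\prod_{s\in f^{-1}(t)}N\sC_{(S=S\to T)}\ar{r}&\prod_{s\in f^{-1}(t)}N\sC_{(S\to S_+\xrightarrow{c_s}S\to T)},
\end{tikzcd}
\end{equation}
where $S_+\to T$ extends $f$ by $*\mapsto t$.

\begin{lemma}\label{lem:squares}
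The squares \eqref{equ:local} are homotopy cartesian. So are the squares \eqref{equ:square} for $X=N\sG^Z$.
\end{lemma}
\begin{proof}
Put $M=\sC(f)$ in the first case and $M=\sG^Z(S)$ in the second. Both terms of the right column contain the factor $\sC(S\to S_+)\simeq B^{\otimes S_+}$. We remove it by the counit. The horizontal maps then add an isolated vertex and are injective.

By Proposition \ref{prop:add} their cokernels are quasi-isomorphic to $\bigoplus_sM\omega_{s*}$ and to $\prod_s(M\otimes_{B^{\otimes S}}\sC(\id_S))\,\omega_{s*}$. The coaction along $c_{s'}$ sends $\omega_{s*}$ to $\omega_{ss'}\otimes1+\delta_{ss'}\,1\otimes\omega_{s*}$. The first summand comes from the lower left corner. So the induced map of cokernels is diagonal, and on each summand it is the unary coaction $M\to M\otimes_{B^{\otimes S}}\sC(\id_S)$. This is a section of the counit, and the counit is a quasi-isomorphism.
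\end{proof}

\begin{prop}\label{prop:criterion}
For a Segal comodule $X$ and an equivariant chain map $W\to P_1X$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $W^{\otimes r}\to P_r\hat X$ is a quasi-isomorphism for all $r$.
\item[(b)] The square \eqref{equ:square} is homotopy cartesian for all $S$.
\end{enumerate}
Moreover, $P_1\hat X\to\hat X_{(\uo)}$ is a quasi-isomorphism for every Segal comodule $X$.
\end{prop}
\begin{proof}
We may assume that $X$ is fibrant. For a chain $\rho$ let $L(\rho,r)$ be the product total complex of the cosimplicial complex
\[
[k]\mapsto\prod_{\tau=(T_0\to\dots\to T_k)}\ \prod_{f:\ell\rho\to T_0}\ \prod_{y:\ur\to T_0}X_{\rho\xrightarrow f\tau}.
\]

\emph{Step 1: two special cases.} The coaugmentation $X_\rho\to L(\rho,0)$ is a quasi-isomorphism. A contracting homotopy is given by taking the components with $f=\id$ and applying a codegeneracy.

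The natural map $P_rX\to L((\emptyset),r)$ is a quasi-isomorphism too. By the Segal condition we may drop the initial $\emptyset$ from all chains. The target then becomes $\Hom_\sT(Q,X)$, where $Q_\sigma$ is the chain complex of the nerve of the poset of pairs $(i,\,y:\ur\to S_i)$. Each component of this poset has a greatest element, and these elements correspond to the maps $\ur\to\ell\sigma$. So $Q\to t_r$ is a quasi-isomorphism, and we conclude by fibrancy.

\emph{Step 2: a cartesian square.} Consider
\begin{equation}\label{equ:Lsquare}
\begin{tikzcd}
L((S),r+1)\ar{r}\ar{d}&L((S\to S_+),r)\ar{d}\\
\prod_sL((S=S),r)\ar{r}&\prod_sL((S\to S_+\xrightarrow{c_s}S),r).
\end{tikzcd}
\end{equation}
The upper map uses the first point of $y$ as the image of $*$. The left map restricts to the components where this point is $f(s)$. In each cosimplicial degree the square is a product over $\tau$, over $f$, over the last $r$ points of $y$, and over the first point $t\in T_0$. By the Segal condition each factor is quasi-isomorphic to the tensor product of \eqref{equ:local} with $X_\tau$ over $B^{\otimes T_0}$. Hence \eqref{equ:Lsquare} is homotopy cartesian. For $S=\emptyset$ and $r=0$ this proves the last assertion of the proposition.

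\emph{Step 3: induction.} Multiplication at an additional last point of $y$ defines maps
\[
\lambda_{\rho,r}:L(\rho,r)\otimes W\to L(\rho,r+1),
\]
which are compatible with \eqref{equ:Lsquare}. Let $A(S,r)$ be the statement that $\lambda_{(S),r}$ is a quasi-isomorphism. Since $N\sC_\rho$ is homotopy equivalent to a finitely generated semifree module, the Segal condition gives
\[
L(\rho,r)\simeq L((\ell\rho),r)\otimes_{B^{\otimes\ell\rho}}N\sC_\rho .
\]
So $A(\ell\rho,r)$ implies that $\lambda_{\rho,r}$ is a quasi-isomorphism, and the converse holds if $\rho$ consists of injections. Comparing the squares \eqref{equ:Lsquare} for $r$ and $r+1$ we find:
\[
\text{if }A(S,r)\text{ holds, then }A(S,r+1)\Leftrightarrow A(S_+,r).
\]
By Step 1, condition (a) means that all $A(\emptyset,r)$ hold. The square \eqref{equ:square} maps to \eqref{equ:Lsquare} for $r=0$, so condition (b) means that all $A(S,0)$ hold. By induction on $|S|$ or on $r$, each condition is equivalent to the validity of all $A(S,r)$.
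\end{proof}

\begin{cor}\label{cor:graphs type}
For every Maurer--Cartan element $Z$ the comodule $\sG^Z$ is of configuration space type, and $W^{\otimes r}\to P_r\widehat{N\sG^Z}$ is a quasi-isomorphism for all $r$.\qed
\end{cor}

\subsection{Comparison with $\e_n^c$-comodules}\label{sec:strict}
Let $\sC\to\e_n^c$ be the quasi-isomorphism of Example \ref{ex:untwisted} or \ref{ex:one}. A $\Lambda$ Hopf $\e_n^c$-comodule $\sM$ is the same as a commutative algebra in modules over the PROP of the unital operad $\e_n$, with $\sM(\emptyset)=\Q$. This PROP acts on $t_r=\Q\sF(\ur,-)$ through the commutative operad. The complex $P_r\sM=\Hom(t_r,\sM)$ is the arity $r$ part of the coinduced comodule.

Induction from the non-unital to the unital PROP only adds unused outputs, so it is exact. Hence a fibrant object stays fibrant when its $\Lambda$-structure is forgotten. The definition of configuration space type in \cite{W}, in the form of \cite[Proposition 5.1]{W}, therefore says that $\sM(1)^{\otimes r}\to P_r\hat\sM$ is a quasi-isomorphism.

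The nerve of $\sM$ over $\e_n^c$ is a Segal $\sC$-comodule. The bar resolution of $t_r$ identifies $P_r\hat\sM$, up to quasi-isomorphism, with the complex $L((\emptyset),r)$ of this nerve. So the definition in \cite{W} agrees with Definition \ref{def:type}.

\section{Main result and proof of Theorem \ref{thm:intro main}}
We prove the following precise form of the existence statement.

\begin{thm}\label{thm:main}
Let $X$ be a fibrant Segal $\sC$-comodule of configuration space type. Let $(R,W)$ be a label datum, and let $\phi_0:R\to P_1X$ be an equivariant morphism of $B$-algebras whose restriction to $W$ is a quasi-isomorphism. Then there are a Maurer--Cartan element $Z$ and a quasi-isomorphism
\[
\phi:N\Graphs^Z_{R,W}\to X
\]
of diagrams of algebras under $N\sC$ that extends $\phi_0$.
\end{thm}

Such label data always exist. Call $(R,W)$ \emph{free} if $W$ is an equivariant semifree extension of the $B$-module $B$ and $R=\Sym_B(W)/(1_W-1)$. Factoring $B\to P_1X$ into a semifree extension and a quasi-isomorphism gives a free label datum as required. So Theorem \ref{thm:intro main} follows from Theorem \ref{thm:main} and Corollary \ref{cor:graphs type}.

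\subsection{The cell structure}
Let $\sG_k\subset\sG$ be the subalgebra generated by the external labels and the $\IG^j$ with $j\leq k$. It is stable under the coactions, and under $d$ for every normalized rule $Z$. The restriction of $d$ to $\sG_k$ involves only the values of $Z$ on graphs with at most $k$ edges. For $\gamma\in\IG^k$ we have
\begin{equation}\label{equ:leading}
d\gamma\equiv d_R\gamma\pmod{\sG_{k-1}} .
\end{equation}

\begin{lemma}\label{lem:cells}
Let $X$ be a fibrant diagram of algebras under $N\sC$.
\begin{enumerate}
\item Morphisms $N\sG_0\to X$ correspond to equivariant morphisms of $B$-algebras $R\to P_1X$.
\item Every morphism of graded algebra diagrams $N\sG_{k-1}\to X$ extends to $N\sG_k$. The extensions form a torsor under the degree zero part of $\fh^k(P_\bullet X)$. The derivations along an extension that vanish on $N\sG_{k-1}$ correspond to the elements of $\fh^k(P_\bullet X)$.
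\item If $Z$ is a Maurer--Cartan element, then $N\sC\to N\sG_0^Z$ and all the maps $N\sG^Z_{k-1}\to N\sG^Z_k$ are cofibrations.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $(N\sG_0)_\sigma=R^{\otimes\ell\sigma}\otimes_{B^{\otimes\ell\sigma}}N\sC_\sigma$, so (1) follows by adjunction.

In \eqref{equ:coaction}, the term in which the $\gamma_o$ have no edges merely identifies external vertices. All other terms have fewer edges in the first factor. Hence $Y=N\sG_{k-1}\oplus\IG^k(\ell-)$ is a subdiagram of $N\sG_k$, and by \eqref{equ:free}
\[
Y/N\sG_{k-1}=\bigoplus_rt_r\otimes_{\Aut(\ur)}\pIG^k(r).
\]
Also by \eqref{equ:free}, $N\sG_k$ is the pushout of $\Sym(Y)\leftarrow\Sym(N\sG_{k-1})\to N\sG_{k-1}$. So extensions to $N\sG_k$ are the same as linear extensions to $Y$. Now (2) follows from the exactness of $\Hom(-,X)$.

If $Z$ is a Maurer--Cartan element, then $Y$ is a subcomplex by \eqref{equ:leading}. So $N\sG^Z_{k-1}\to N\sG^Z_k$ is a pushout of a cofibration. The assertion in (3) about $N\sC\to N\sG_0^Z$ is made, and used, only for free label data. For these it follows from (1), because $R$ is then a cofibrant equivariant $B$-algebra and $P_1$ preserves acyclic fibrations.
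\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By assumption $W^{\otimes r}\to P_rX$ is a quasi-isomorphism for each $r$. Hence
\begin{equation}\label{equ:iota}
\iota:\fh^k(W^{\otimes\bullet})\to\fh^k(P_\bullet X)
\end{equation}
is a quasi-isomorphism for each $k$.

We start with any normalized rule $Z$, and with the morphism $N\sG_0\to X$ given by $\phi_0$. Suppose inductively that $d^2=0$ on $\sG_{k-1}$ and that $\phi:N\sG_{k-1}\to X$ commutes with the differentials. Extend $\phi$ to $N\sG_k$ as a morphism of graded algebra diagrams, using Lemma \ref{lem:cells}. There are two obstructions.

First, $d^2=D_c$ by Lemma \ref{lem:cut}, and $c$ vanishes on graphs with fewer than $k$ edges. So $d^2$ is given on $\pIG^k$ by an element $c\in\fh^k(W^{\otimes\bullet})$ of degree two. Second, $d\phi-\phi d$ is a derivation along $\phi$ that vanishes on $N\sG_{k-1}$. So it is an element $\theta\in\fh^k(P_\bullet X)$ of degree one.

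We evaluate the identities $d\circ d^2=d^2\circ d$ and $d\theta+\theta d=-\phi d^2$ on $\pIG^k$. By \eqref{equ:leading} they become
\[
\partial c=0,\qquad\partial\theta=-\iota c .
\]
Since $\iota$ is injective on cohomology, there is $z\in\fh^k(W^{\otimes\bullet})$ with $c+\partial z=0$. Then $\theta-\iota z$ is closed. Since $\iota$ is surjective on cohomology, we may change $z$ by a cocycle and find $u\in\fh^k(P_\bullet X)$ such that
\[
c+\partial z=0,\qquad\theta-\iota z+\partial u=0 .
\]
Replace $Z$ by $Z+z$ and change the extension $\phi$ by $u$. Nothing changes on $\sG_{k-1}$. By Lemma \ref{lem:cut}(2) and \eqref{equ:leading}, the new obstructions are $c+\partial z$ and $\theta-\iota z+\partial u$, so they vanish. This completes the induction. Each component of $Z$ is changed only once. In the limit we obtain a Maurer--Cartan element and a morphism $\phi:N\sG^Z\to X$.

It remains to show that $\phi$ is a quasi-isomorphism. By the Segal condition it suffices to treat the chains $(S)$. We use induction on $|S|$, the case $S=\emptyset$ being clear. The morphism $\phi$ induces a map between the squares \eqref{equ:square} of $N\sG^Z$ and of $X$. Both are homotopy cartesian, by Lemma \ref{lem:squares} and Proposition \ref{prop:criterion}. If $\phi_{(S)}$ is a quasi-isomorphism, then so are the maps on the upper left and the two lower corners. Hence so is $\phi_{(S\to S_+)}$, and therefore $\phi_{(S_+)}$.\qed

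\subsection{Proof of Corollary \ref{cor:intro untwisted}}
Use the twisting datum of Example \ref{ex:untwisted} or \ref{ex:one}. Put $R=\Sym(V)$ and $W=\Q1\oplus V$, and let $\phi_0$ choose representing cocycles. We regard $\sG$ as an $\e_n^c$-comodule and work with modules over the PROP of $\e_n$, as in section \ref{sec:strict}.

Lemma \ref{lem:cells} and the induction above use only \eqref{equ:free}, the exactness of $\Hom(-,X)$, and the quasi-isomorphism \eqref{equ:iota}. So they apply with $\sG$ and $\hat\sM$ in place of $N\sG$ and $X$, and yield a morphism $\sG^Z\to\hat\sM$. The last paragraph of the proof, applied to the nerves, shows that it is a quasi-isomorphism. Finally we replace $\hat\sM(\emptyset)$ by its quasi-isomorphic subalgebra $\Q$.\qed

\section{Mapping spaces and proof of Theorem \ref{thm:intro maps}}\label{sec:maps}
\subsection{The simplicial category $\mathcal G$}
The objects of $\mathcal G$ are the comodules $\Graphs^Z_{R,W}$ with free label data. Let $\sG=\Graphs^Z_{R,W}$ and $\sG'=\Graphs^{Z'}_{R',W'}$ be two of them. A $p$-simplex of $\mathcal G(\sG,\sG')$ is a pair $(\alpha,F)$ of the following kind.
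\begin{itemize}
\item $\alpha:W\to\Omega_p\otimes W'$ is an equivariant $B$-linear chain map preserving $1$.
\item $F=(F^k)_{k\geq1}$ is a rule of degree zero with $F^k\in\fh^k(\Omega_p\otimes W'^{\otimes\bullet})$.
\item $\Phi_{\alpha,F}:\sG\to\Omega_p\otimes\sG'$ commutes with the differentials.
\end{itemize}
By Lemmas \ref{lem:cut} and \ref{lem:degenerate}, the morphism $\Phi_{\alpha,F}$ determines $(\alpha,F)$, and these morphisms are closed under composition.

Choose a Reedy fibrant replacement $\Omega_\bullet\otimes N\sG'\to X_\bullet$ under $N\sC$. By Lemma \ref{lem:cells} the diagram $N\sG$ is cofibrant. The map of Theorem \ref{thm:intro maps} is
\begin{equation}\label{equ:comparison}
\mathcal G(\sG,\sG')\to\Mor(N\sG,X_\bullet)=\Map^h(\sG,\sG').
\end{equation}

\subsection{Proof of Theorem \ref{thm:intro maps}}
The first assertion is Theorem \ref{thm:main} for a free label datum. For the second, let $\mathcal H_k$ be the simplicial set of those $(\alpha,F^1,\dots,F^k)$ for which $\Phi_{\alpha,F}$ commutes with the differentials on $\sG_k$. Put $\mathcal M_k=\Mor(N\sG_k,X_\bullet)$. Then \eqref{equ:comparison} is the limit of maps $\mathcal H_k\to\mathcal M_k$. By Corollary \ref{cor:graphs type},
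\begin{equation}\label{equ:resolutions}
\Omega_\bullet\otimes W'^{\otimes r}\to P_rX_\bullet
\end{equation}
is a levelwise quasi-isomorphism of simplicial resolutions.

For $k=0$ both sides consist of equivariant $B$-linear chain maps from $W$ that preserve $1$. Their targets are the two sides of \eqref{equ:resolutions} for $r=1$. Since $B\to W$ is a cofibration, $\mathcal H_0\to\mathcal M_0$ is a weak equivalence of Kan complexes.

The map $\mathcal M_k\to\mathcal M_{k-1}$ is a Kan fibration by Lemma \ref{lem:cells}. To treat $\mathcal H_k\to\mathcal H_{k-1}$, take a $p$-simplex of $\mathcal H_{k-1}$ and any $F^k$. By Lemma \ref{lem:cut}, the defect $d'\Phi_{\alpha,F}-\Phi_{\alpha,F}d$ on $\sG_k$ is given by an element $\xi\in\fh^k(\Omega_p\otimes W'^{\otimes\bullet})$. As in the proof of Theorem \ref{thm:main}, $\xi$ is closed, and adding $u$ to $F^k$ adds $\partial u$ to $\xi$.

Suppose that a lift over a horn $\Lambda\subset\Delta^p$ is given. The restriction $\Omega_p\to\Omega(\Lambda)$ is surjective with acyclic kernel $J$. Choose $F^k$ extending the given lift. Then $\xi$ is a cocycle in the acyclic complex $\fh^k(J\otimes W'^{\otimes\bullet})$, so it can be removed without changing the lift. Hence $\mathcal H_k\to\mathcal H_{k-1}$ is a Kan fibration.

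Now fix a vertex of $\mathcal H_{k-1}$, and let $\xi$ be its defect for $F^k=0$. The fibers of the two fibrations over this vertex and its image consist of the degree zero solutions of $\partial u=-\xi$ in
\[
\fh^k(\Omega_\bullet\otimes W'^{\otimes\bullet})\qquad\text{and}\qquad\fh^k(P_\bullet X_\bullet)
\]
respectively. By \eqref{equ:resolutions} these are levelwise quasi-isomorphic simplicial resolutions. So one fiber is empty if and only if the other is. Otherwise a solution identifies the fibers with the simplicial sets of degree zero cocycles, which are weakly equivalent.

By induction all the maps $\mathcal H_k\to\mathcal M_k$ are weak equivalences. Since both towers consist of fibrations, so is their limit.\qed

\subsection{Uniqueness and automorphisms}
\begin{cor}
Let $B=\Q$, and let $W=\Q1\oplus V$ have zero differential. Put $R=\Sym(V)$.
\begin{enumerate}
\item $\sG^Z$ and $\sG^{Z'}$ are quasi-isomorphic if and only if some $\Phi_{\alpha,F}$ is an isomorphism between them.
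\item $\Aut^h(\sG^Z)$ is weakly equivalent to the simplicial group of those $(\alpha,F)\in\mathcal G(\sG^Z,\sG^Z)$ for which $\alpha$ is invertible.
\end{enumerate}
\end{cor}
\begin{proof}
A vertex $(\alpha,F)$ induces the map $\alpha$ on $H(\sG^Z(\uo))=W$. So $\alpha$ is invertible if $\Phi_{\alpha,F}$ is a quasi-isomorphism. On a higher simplex the $0$-form part of $\alpha$ is constant and the rest is nilpotent. So invertibility can be tested at a vertex.

If $\alpha$ is invertible, composition with $\Phi_{\alpha^{-1},0}$ reduces us to $\alpha=\id$. If $F^k$ is the first nonzero component of $F$, composition with $\Phi_{\id,-F^k}$ removes it. By induction $\Phi_{\alpha,F}$ has an inverse of the same form. Both claims now follow from Theorem \ref{thm:intro maps}.
\end{proof}

The proofs in this section also apply to $\Z$-graded $\Lambda$ Hopf $\e_n^c$-comodules, with the changes made in the proof of Corollary \ref{cor:intro untwisted}.

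\section{Applications}
In this section and the next we assume that $n\geq2$.

\subsection{Families of little disks operads}
Let $\Graphs^2_n$ be the bivalent version of $\sC$ for $B=\Q$ and $m=m_0$. The Lie algebra $\GC_n^2$ acts on it by the operators $K-K^{out}$. A scalar $\lambda\in\Q^\times$ multiplies a graph by $\lambda^{\#\text{edges}-\#\text{internal vertices}}$. Let $\Exp_\bullet(\GC_n^2)$ be the simplicial group of degree zero cocycles in $\Omega_\bullet\mathbin{\hat\otimes}\GC_n^2$. We use the following result, in its version for operads with a nullary operation.

\begin{thm}[Fresse--Willwacher \cite{FW0,FW}]\label{thm:FW}
The operad $L=\Mor(\Graphs_n^2,\Omega_\bullet)$ is a rationalization of $E_n$. For a cofibrant model of $E_n$, the rationalization map is adjoint to quasi-isomorphisms $\Graphs^2_n(r)\to\Omega(E_n(r))$. The above actions induce a weak equivalence $\Q^\times\ltimes\Exp_\bullet(\GC_n^2)\simeq\Aut^h(L)$.
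\end{thm}

A \emph{family} of $E_n$-operads over a simplicial set $A$ is a map $A\to B\Aut^h(E_n)$. Let $\tilde A\to A$ be a principal $\pi$-covering, together with an identification of the local system $H^{n-1}(E_n(2);\Z)$ with the one defined by $w$. There is always such a covering with $\pi=\{\pm1\}$. We represent the family by an operad $E$ in $\pi$-equivariant fibrations over $\tilde A$.

The nerve $NE:\sT^{op}\to s\mathcal Set$ is defined dually to $N\sC$, using fiber products over $\tilde A^S=\Map_\pi(S,\tilde A)$. A \emph{module} over the family is a diagram $\cX\to NE$ such that
\[
\cX_{(\emptyset)}\simeq*\qquad\text{and}\qquad\cX_\sigma\xrightarrow{\ \sim\ }\cX_{(\ell\sigma)}\times_{\tilde A^{\ell\sigma}}NE_\sigma .
\]
We freely replace $E$ and $\cX$ by weakly equivalent objects.

\begin{prop}\label{prop:family}
For every family there is a twisting datum $m$ over $B=\Omega(\tilde A)$ such that $\Omega(\cX)$ is a Segal $\sC$-comodule for each module $\cX$. The datum $m$ may be pulled back along maps of bases, and it may be replaced by a gauge equivalent one.
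\end{prop}
\begin{proof}
Let $\fg\subset\GC_n^2$ consist of the elements of negative degree and the cocycles of degree zero. The gauge action on $0$ identifies $\MC_\bullet(\fg)$ with the quotient of the contractible group $\exp((\Omega_\bullet\mathbin{\hat\otimes}\fg)^0)$ by $\Exp_\bullet(\GC_n^2)$. So it is a classifying space for the latter group. A $p$-simplex of the associated bundle with fiber $L(r)$ is a twisting datum over $\Omega_p$ together with a morphism of $\Omega_p$-algebras from the corresponding $\sC(r)$ to $\Omega_p$.

Rationalize the family fiberwise and apply Theorem \ref{thm:FW}. The component in $\Q^\times$ is the action on $H^{n-1}(E_n(2))$, so it is given by $w$. The rationalized family is thus classified by an equivariant map $\tilde A\to\MC_\bullet(\fg)$, that is, by a twisting datum $m$. Gauge equivalent data give isomorphic bundles. By adjunction, the rationalization map gives morphisms of $B$-algebras $\sC(r)\to\Omega(E(r))$. They are compatible with the operad structure and are quasi-isomorphisms on fibers. In particular we obtain $N\sC\to\Omega(NE)\to\Omega(\cX)$.

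Put $S=\ell\sigma$. For $Y\to\tilde A^S$ consider
\[
\Omega(Y)\otimes_{B^{\otimes S}}N\sC_\sigma\to\Omega(Y\times_{\tilde A^S}NE_\sigma).
\]
Both sides take homotopy colimits in $Y$ to homotopy limits. For the left side this uses that $N\sC_\sigma$ is homotopy equivalent to a finitely generated semifree module. The map is a quasi-isomorphism if $Y$ is a point, hence for all $Y$. The case $Y=\cX_{(S)}$ is the Segal condition.
\end{proof}

If the trivalent version is defined for $m$, it may be used here as well. Indeed, the two versions of $\sC(r)$ are quasi-isomorphic cofibrant $B$-algebras, so they define weakly equivalent bundles.

\subsection{The tangent family}
The tangent microbundle of a topological manifold gives a family
\[
\Mfd\to B\Top(n)\to B\Aut^h(E_n),
\]
see \cite[section 5.4.2]{Lu} and \cite{KK}.

\begin{lemma}\label{lem:euler}
For the tangent family one may take the twisting datum $m_e$ of Example \ref{ex:euler}. Here $e$ is any cocycle that represents the rational Euler class and on which $\pi$ acts through $w$.
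\end{lemma}
\begin{proof}
By pullback it suffices to treat the orientation covering, with $\pi=\{\pm1\}$. Write $m=m_0+m_1+m_2+\cdots$ according to loop order.

The blocks of loop order one are the $k$-gons $L_k$, of degree $k-n$. They vanish by symmetry unless $k\equiv2n+1\pmod4$. So $m_1=\sum_{k\leq n}b_kL_k$, where $b_k$ is a closed form of degree $n+1-k$ that changes sign under the deck transformation. Its class comes from the oriented double covering $BS\Top(n)$.

These classes vanish for $k>1$. For $n=2,4$ there is no such $k$. For $n=3$ the only one has degree $1$, and $BS\Top(3)$ is simply connected. For $n\geq5$ the space $\Top(n)/O(n)$ has finite homotopy groups in degrees at most $n$ \cite[Essay V]{KS}. So in degrees at most $n-2$ the rational cohomology of $BS\Top(n)$ is generated by Pontryagin classes, and these do not change sign.

For even $n$ the form $b_1$ is, up to sign, the transgression of $\omega_{12}$. So it represents the Euler class. After a gauge transformation we therefore have $m_0+m_1=m_e$.

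Suppose that $g\geq2$ and $m_j=0$ for $1<j<g$. Since $m_e$ is a twisting datum, $m_g$ is a cocycle. It can be removed by a gauge transformation of loop order $g$ if its class in
\[
\prod_{j\geq1}H^j(B)\otimes H^{1-j}(\fg_g)
\]
vanishes, where $\fg_g$ is the part of loop order $g$. For $g\geq2$ the cohomology of $\GC_n^2$ is that of the complex of connected graphs of valence at least three \cite{W1,CGV}. Such a graph has $v\leq2g-2$ vertices. For $n\geq3$ its degree is
\[
v-1-(n-1)g\leq(3-n)g-3\leq3-2n .
\]
So only $j\geq2n-2>n$ can contribute, and there the cohomology of an $n$-manifold vanishes.

For $n=2$ we perform this step over $BS\Top(2)\simeq BSO(2)$, before pulling back. There $H^1(B)=0$, and $H^i(\fg_g)=0$ for $i<0$ by \cite[Theorem 1.1]{W1}. Changing $e$ by a coboundary afterwards is a gauge transformation by a multiple of $L_1$, which commutes with itself.

The successive gauge transformations converge in the filtration by loop order.
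\end{proof}

\subsection{The module of a manifold}\label{sec:module}
Let $\mathcal D_\Mfd$ be the $\infty$-category of finite disjoint unions of copies of $\R^n$ embedded in $\Mfd$. Sending $U$ to the set of components of its preimage $\tilde U\subset\tM$ defines a functor $\mathcal D_\Mfd\to\sF$. Let $\cX_\sigma$ be the space of lifts of the chain $\sigma$ along this functor. Then $\cX_{(\ur)}\simeq\Conf^\pi_r(\tM)$ by \cite[Lemma 2.21]{AF}. The diagram $\cX$ is the $\pi$-equivariant form of the configuration category of \cite{BW}. It records deck transformations and the permutation, forgetting and collision of points. The precise meaning of Theorem \ref{thm:intro mfd} is that $N\Graphs^Z_{R,W}$ and $\Omega(\cX)$ are quasi-isomorphic under $N\sC$.

The diagram $\cX$ is a module over the tangent family. Indeed, Lurie's operad $\mathbb E_\Mfd$ of disks in $\Mfd$ is assembled from this family, see \cite[sections 2.3.4 and 5.4.5]{Lu} and \cite[section 2.1]{KK}. So the lifts of $\sigma$ to its monoidal envelope form the space $NE_\sigma$. Forgetting that the disks are disjoint defines a right fibration from $\mathcal D_\Mfd$ to this envelope. That is the module condition.

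\begin{lemma}\label{lem:power}
For $X=\Omega(\cX)$ there are quasi-isomorphisms $P_r\hat X\simeq\Omega(\tM^r)$ that are compatible with the $r$ projections to $\tM$.
\end{lemma}
\begin{proof}
By Step 1 in the proof of Proposition \ref{prop:criterion}, $P_r\hat X$ computes the cohomology of the realization of $[k]\mapsto\coprod_{\tau,y}\cX_\tau$. This simplicial space is a nerve of the $\infty$-category of pairs $(U,\,y:\ur\to\pi_0\tilde U)$. Since the components of $\tilde U$ are contractible, its realization is the homotopy colimit of $U\mapsto\tilde U^r$ over $\mathcal D_\Mfd$.

We may restrict this colimit to the poset of open subsets of $\Mfd$ that are finite disjoint unions of disks \cite[Proposition 5.5.2.13]{Lu}. For $x\in\tM^r$ the subposet of those $U$ with $x\in\tilde U^r$ is cofiltered, hence contractible. So the homotopy colimit is $\tM^r$ by \cite[Theorem A.3.1]{Lu}.
\end{proof}

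\begin{proof}[Proof of Theorem \ref{thm:intro mfd} in the finite case]
Let $\pi$ be finite and let $H(\tM)$ be finite dimensional. Choose an equivariant splitting $H(\tM)=\Q1\oplus V$ and equivariant representing cocycles for $V$. Let $e$ be the chosen representative of the Euler class. Put $B=\Q[e]$ for even $n$ and $B=\Q$ for odd $n$.

By Proposition \ref{prop:family} and Lemma \ref{lem:euler}, $X=\Omega(\cX)$ is a Segal comodule for $m_e$ over $\Omega(\tM)$. That cooperad is obtained by base change from $B$, so $X$ is also a Segal comodule over $B$. It is of configuration space type by Lemma \ref{lem:power} and the K\"unneth formula. The representatives define a morphism of $B$-algebras
\[
\Sym(V)\to\Omega(\tM)\to P_1\hat X .
\]
It is a quasi-isomorphism on $\Q1\oplus V$, by the last assertion of Proposition \ref{prop:criterion}. Now Theorem \ref{thm:main} applies.
\end{proof}

\begin{rem}
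For the orientation covering, $\cX$ is also a module over the universal family on $B\Top(n)$, or on $BO(n)$ if $\Mfd$ is smooth. If $H(\tM)$ is finite dimensional, then Theorem \ref{thm:main} with a free label datum gives a graph model over the corresponding universal twisting datum. This is a model for the module over the framed little disks operad.
\end{rem}

\section{Infinite coverings and manifolds of infinite type}\label{sec:infinite}
Let now $\pi$ be countable and let $\Mfd$ be arbitrary. The K\"unneth formula may fail for $\tM^r$, and the products in \eqref{equ:square} may be infinite. We deal with both problems by keeping track of cochains with all coefficients.

\subsection{The ground category}
Let $\cV$ be the category of linear functors from vector spaces of countable dimension to vector spaces. It is a Grothendieck abelian category with pointwise limits and colimits. We call the objects $Y^\vee=\Hom(Y,-)$ \emph{representable}. They are projective and closed under kernels, cokernels and countable products. Every linear functor on vector spaces is exact, so every object of $\cV$ is a filtered colimit of representables.

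Day convolution gives a tensor product that preserves colimits and satisfies $Y^\vee\otimes Y'^\vee=(Y\otimes Y')^\vee$. For any $M\in\cV$ we have
\[
(M\otimes Y^\vee)(Y')=\colim_{Y''\subset\Hom(Y,Y')}M(Y''),
\]
where $Y''$ runs over the subspaces of countable dimension. Indeed, both sides preserve colimits in $M$, and they agree on representables. The colimit is countably filtered. Hence $-\otimes Y^\vee$ is exact and preserves countable products, and all tensor products are exact. So section \ref{sec:model} applies to complexes in $\cV$. We regard ordinary complexes as sums of copies of the unit $\Q^\vee$.

For a simplicial set $A$ put $\underline\Omega(A)(Y)=\Mor(A,\Omega_\bullet\otimes Y)$. This is an algebra in $\cV$. If $A$ has countable homology, then $H^j\underline\Omega(A)=H_j(A)^\vee$. So $\underline\Omega$ satisfies the K\"unneth formula for all such spaces. Evaluation at $\Q$ is exact and lax monoidal, and it takes $\underline\Omega(A)$ to $\Omega(A)$.

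\subsection{Completed graphs}
Choose a countable finite dimensional simplicial set $A\simeq\Mfd$, which exists by \cite[Essay III]{KS}. Let $\tilde A$ be the covering corresponding to $\tM$. We put
\[
W=C_\bullet(\tilde A)^\vee,\qquad R_j=\Sym^j(W),\qquad R=\colim_jR_j ,
\]
where $C_\bullet$ denotes normalized chains and the transition maps multiply by the unit cochain. Thus $R=\Sym(W)/(1_W-1)$. Let $B$ and $m_e$ be as in the finite case. A simplicial cocycle representing the twisted Euler class of $\Mfd$ makes $R$ an equivariant $B$-algebra. We use the trivalent version.

Fix a graph $\Gamma$ without bundle. The bundles $P$ on $\Gamma$ with prescribed external fibers have no automorphisms, and they form a countable set up to isomorphism. In the definition of $\widetilde\sG(S)$ we replace the sum over these bundles by
\[
\colim_j\prod_P\langle\Gamma,P\rangle_j ,
\]
where the index $j$ restricts the labels to $R_j$. Each of these products is a bounded complex of representables, and tensor products of such products distribute.

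All operators remain well defined. A bundle on $\Gamma/\beta$ is the same as a bundle on $\Gamma$ that is trivial over $\beta$, and similarly for the coactions. A bundle on $\Gamma$ is the same as a bundle $P'$ on $\Gamma\setminus U$ together with a bundle on the hairy graph $U$ whose external fibers are those of $P'$. So a rule, which is now a morphism in $\cV$, can be applied in each factor $P'$ of the target. The proofs of \eqref{equ:free} and of Lemmas \ref{lem:cooperad}, \ref{lem:cut} and \ref{lem:degenerate} match up subgraphs of a fixed $\Gamma$. They hold in each factor of the target and are unchanged.

\subsection{Proof of Theorem \ref{thm:intro mfd} in general}
The proofs of Proposition \ref{prop:family} and Lemma \ref{lem:power} hold with coefficients in any vector space $Y$, the twisting datum being pulled back from the orientation covering. So $\underline\Omega(\cX)$ is a Segal $\sC$-comodule in $\cV$, and a fibrant resolution $X$ of it satisfies $P_rX\simeq\underline\Omega(\tM^r)$.

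Whitney forms give an equivariant quasi-isomorphism $W\to\underline\Omega(\tilde A)$ that preserves $1$. In Lemma \ref{lem:euler} we take for $e$ the Whitney form of the chosen Euler cocycle. We obtain a morphism of $B$-algebras $R\to P_1X$. By the K\"unneth formula in $\cV$, all the maps $W^{\otimes r}\to P_rX$ are quasi-isomorphisms.

We now repeat the proof of Theorem \ref{thm:main}. It used the finiteness of $\pi$, or the semisimplicity of vector spaces, at the following five places.

\emph{(1) Existence of a normalized rule.} We need an equivariant graded retraction $R\to W$. There is a non-equivariant one, since the quotients $R_{j+1}/R_j$ are projective. Each $W^i$ is coinduced from the trivial group, because $C_i(\tilde A)$ is a free $\Q\pi$-module. So an equivariant retraction exists by adjunction.

\emph{(2) The quasi-isomorphism \eqref{equ:iota}.} It suffices to show that both sides compute derived equivariant homomorphisms. For $P_rX$ this holds because $X$ is fibrant and the left adjoint $t_r\otimes_{\Aut(\ur)}-$ of $P_r$ is exact.

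For $W^{\otimes r}$ we may restrict to the subgroup $\pi^r\subset\Aut(\ur)$, which has finite index. Then $W^{\otimes r}$ is a bounded complex of coinduced objects. By Shapiro's lemma it is enough that $\Hom_\cV(\pIG^k(r),-)$ preserves quasi-isomorphisms. A complex of representables has this property, since it splits into its cohomology and a contractible complex. The complex $\pIG^k(r)$ is the union of a sequence of degreewise split inclusions of such complexes, so it has the property too.

\emph{(3) Proposition \ref{prop:add}.} The sum over $s\in S$ becomes $\sG^Z(S)\otimes(\Q S)^\vee$. In the trivalent version a tail has length at most one. The $j$-th step of the filtration then consists of the graphs with at most $j$ edges and the graphs with $j+1$ edges in which $*$ is univalent with label $1$. This description needs no complement $\bar R$, and the rest of the proof is unchanged.

\emph{(4) Proposition \ref{prop:criterion}.} The sets $f^{-1}(t)$ are still finite, so \eqref{equ:local} is unaffected. The products over $s\in S$ in \eqref{equ:Lsquare} are countable. In Step 3 they commute with $-\otimes W$, since $W$ is a bounded complex of representables. So the squares \eqref{equ:square} of $X$ are homotopy cartesian.

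\emph{(5) The square \eqref{equ:square} of $N\sG^Z$.} By (3) and the proof of Lemma \ref{lem:squares}, this square is homotopy cartesian provided that
\[
\sG^Z(S)\otimes(\Q S)^\vee\to\prod_{s\in S}\sG^Z(S)
\]
is a quasi-isomorphism. That is the case if the cohomology of $\sG^Z(S)$ is representable in each degree. The square is used only in the final induction of the proof of Theorem \ref{thm:main}, at a point where $\phi_{(S)}$ is already known to be a quasi-isomorphism. There $H^j(\sG^Z(S))=H_j(\cX_{(S)})^\vee$ is representable.

We thus obtain a Maurer--Cartan element $Z$ and quasi-isomorphisms
\[
N\Graphs^Z_{R,W}\to X\leftarrow\underline\Omega(\cX)
\]
of diagrams of algebras in $\cV$ under $N\sC$. Evaluation at $\Q$ gives Theorem \ref{thm:intro mfd}.\qed

\end{document}
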